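# A SHORT PROOF OF THE INVARIANCE PRINCIPLES FOR SEQUENTIAL BAHADUR–KIEFER AND VERVAAT ERROR PROCESSES UNDER LONG-RANGE DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Csörgő, Szyszkowicz and Wang stated strong approximations and weak limits for the sequential uniform Bahadur–Kiefer and Vervaat error processes of a subordinated Gaussian sequence with Hermite rank $\tau$ and memory exponent $D<1/\tau$. We derive such results from one moment inequality, proved by conditioning and Hölder's inequality. The argument needs no chaining, diagram formula, maximal inequality or law of the iterated logarithm. It gives the weak limits for $\tau D<2/3$. This restriction is absent from the original statements, but we show that they are false without it. Likewise, we recover the published almost sure rate for the Bahadur–Kiefer process for exactly those $\tau$ and $D$ for which it is true.

**1. Introduction.** Let $\{\eta_n,n\ge1\}$ be a stationary Gaussian sequence with mean zero, unit variance and positive covariances that satisfy, for large $k$,

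$$(1.1)\qquad \gamma(k):=\mathrm E(\eta_1\eta_{k+1})=k^{-D}L(k),\qquad 0<D<1,$$

with $L$ slowly varying. Let $G$ be a Borel function such that $X_n=G(\eta_n)$ has a continuous distribution function $F$, and let $Q$ be the quantile function of $F$. The variables $U_n=F(X_n)$ are then uniform on $[0,1]$.

Write $\eta$ for a standard normal variable, $H_k$ for the monic Hermite polynomials, and

$$J_k(y)=\mathrm E\{[\mathbf 1\{F(G(\eta))\le y\}-y]H_k(\eta)\}.$$

The Hermite rank $\tau$ is the least $k$ with $J_k\not\equiv0$. We assume $\tau D<1$ throughout, and put $J=J_\tau$ and

$$(1.2)\qquad S_n=\sum_{i=1}^n\frac{H_\tau(\eta_i)}{\tau!},\qquad d_n=n^{1-\tau D/2}L^{\tau/2}(n),\qquad c=\sqrt{\frac{2}{(2-\tau D)(1-\tau D)}}.$$

To pass from strong approximations to weak limits we use the classical theorem of Taqqu [16] (see also [9]).

THEOREM A. *As $n\to\infty$, $d_n^{-1}S_{[nt]}$ converges weakly in $D[0,1]$ to $cY_\tau(t)$. Here $Y_\tau$ is the Hermite process of rank $\tau$, scaled so that $\mathrm EY_\tau^2(1)=1/\tau!$. Its paths are continuous, and $Y_\tau(1)$ is a $\tau$-fold Wiener–Itô integral.*

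Let $\widehat E_n$ be the empirical distribution function of $U_1,\dots,U_n$. Let $\widehat U_n$ be its left-continuous inverse, with $\widehat U_n(0)=\widehat U_n(0+)$. For $y,t\in[0,1]$ set

$$\alpha_n(y,t)=d_n^{-1}[nt](\widehat E_{[nt]}(y)-y),\qquad u_n(y,t)=d_n^{-1}[nt](y-\widehat U_{[nt]}(y)),$$

both being zero if $[nt]=0$. The sequential uniform Bahadur–Kiefer and Vervaat error processes are

$$(1.3)\qquad R_n^*=d_n(\alpha_n-u_n),\qquad Q_n(y,t)=2d_n^{-2}[nt]\int_0^yR_n^*(z,t)\,dz-\alpha_n^2(y,t).$$

Rates will be expressed through

$$(1.4)\qquad \nu=\frac{\min(D,1-\tau D)}2,\qquad \mu=\frac{2-3\tau D}4,\qquad \theta=\min(\mu,\nu).$$

For independent observations, neither process in (1.3) has a nondegenerate weak limit under any normalization (cf. [3, 10, 17]). Csörgő, Szyszkowicz and Wang [6] found that long memory changes this. Their main result, Theorems 2.2 and 2.3 of [6], assumes that $J$ has two bounded derivatives. It asserts that, for every $\varepsilon>0$,

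$$(1.5)\qquad \sup_{t}\sup_y\big|[nt]R_n^*(y,t)-J(y)J'(y)S_{[nt]}^2\big|=O(n^{2-\tau D-\theta_0+\varepsilon})\quad\text{a.s.},$$

and hence that, in the sup-norm,

$$(1.6)\qquad d_n^{-2}[nt]R_n^*(y,t)\xrightarrow{\mathcal D}c^2J(y)J'(y)Y_\tau^2(t).$$

Here $\theta_0=\nu p_0/2-3\tau D/4$, where $p_0$ is the least integer exceeding $3\tau D/(2\nu)$. Thus $0<\theta_0\le\nu/2$. The further requirement $p_0\le(4-\tau D)/(2\nu)$ made in [6] holds automatically. The companion result, Theorem 3.2 of [6], is

$$(1.7)\qquad d_n^{-1}[nt]Q_n(y,t)\xrightarrow{\mathcal D}-c^3J^2(y)J'(y)Y_\tau^3(t).$$

We have written (1.7) with the constant and sign given by Proposition 3.2 of the correction note [7]. That note also confines $y$ to compact subintervals of $(0,1)$ when the derivatives of $J$ are unbounded. It does not restrict $D$.

These assertions are not true for all $\tau D<1$. We prove the following.

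* Statement (1.5) always holds with $\theta$ in place of $\theta_0$. As published, it holds if and only if $\nu p_0\le1$, and then $\theta\ge\theta_0$.
* Statements (1.6) and (1.7) hold whenever $\tau D<2/3$, for every $\tau$ and $L$.
* Statements (1.6) and (1.7) fail if $\tau D>2/3$. They also fail if $\tau D=2/3$ and $L(n)\to0$. We do not decide for which other $L$ they survive at $\tau D=2/3$.

REMARK 1.1. The proof in [6] combines Taqqu's graph-theoretic moment bounds [15], the chaining of Dehling and Taqqu [8] in both variables, and the Mori–Oodaira law of the iterated logarithm [13]. We bound each increment of the empirical process in terms of its length, in every $L_p$. One union bound then controls all increments and all sample sizes.

REMARK 1.2. The closest other results concern linear processes without subordination, which correspond to $\tau=1$. Wu [18] used local fluctuations of the empirical process to obtain, on compact subintervals of $(0,1)$, the exponents that we find for $\tau=1$. He also argued that they are sharp. Csörgő and Kulik [4] noted that his result gives weak convergence for $D<2/3$. In [4, 5] they treated the tails and the Vervaat error process, obtaining weak limits for $D<1/2$ from a higher-order reduction principle and a law of the iterated logarithm.

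REMARK 1.3. Several devices below are borrowed. The grid argument goes back to Bahadur [1], and removing the leading Hermite term is the idea behind the reduction principle of [8]. The inversion (2.8), followed by a Taylor expansion, is as in [6]. The use of residue classes comes from [15]. Our Lemma 2.1 replaces the diagram estimates of [15, Lemma 4.5] and [2, Lemma 1], which also underlie the recent work [12]. Its proof uses the familiar device of splitting off independent Gaussian noise and applying Mehler's formula; see [11] for a related use.

Section 2 contains the entire proof of the main result. Section 3 treats the Vervaat error process and weakens the smoothness assumption. Section 4 identifies the limit of the general Bahadur–Kiefer process, which was the subject of a conjecture in [7]. The negative results are in Section 5 and are not used elsewhere.

## 2. Uniform Bahadur–Kiefer process, strong and weak approximations.

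2.1. *Preliminaries.* We write $\tilde O(b_n)$ for a quantity that is almost surely $O(n^\varepsilon b_n)$ for every $\varepsilon>0$, uniformly in its arguments $x,y,z$. Slowly varying factors are $\tilde O(1)$. With $h_n=d_n/n$, the definitions give

$$(2.1)\qquad h_n=\tilde O(n^{-\nu}),\qquad \sqrt{d_n}+\sqrt n=\tilde O(d_nn^{-\nu}),\qquad \sqrt{d_n}=d_nh_nn^{-\mu}L^{-3\tau/4}(n).$$

For a function $g$, put $\|g\|_s=(\mathrm E|g(\eta)|^s)^{1/s}$. Throughout, $p$ is a positive even integer and $q=p/(p-1)$.

Recall that $H_k(x)=\mathrm E(x+\mathrm iZ)^k$, where $Z$ is standard normal. Take $Z$ independent of $\eta$. Jensen's inequality and the multinomial theorem give

$$\|H_k\|_p^p\le \mathrm E(\eta^2+Z^2)^{kp/2}=2^{kp/2}(kp/2)!\le p^{kp/2}(k!)^{p/2},$$

that is,

$$(2.2)\qquad \|H_k\|_p^2\le p^kk!.$$

LEMMA 2.1. *Let $\xi_1,\dots,\xi_l$, $l\le p$, be jointly Gaussian standard normal variables with*

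$$\rho_j:=\sum_{i\ne j}|\mathrm E\xi_i\xi_j|\le(2p)^{-2},\qquad 1\le j\le l.$$

*Let $m_j\ge1$ and $\|g_j\|_p<\infty$, and let $g_j$ be orthogonal to $H_k$ for $1\le k<m_j$. Then*

$$\Big|\mathrm E\prod_{j=1}^lg_j(\xi_j)\Big|\le\prod_{j=1}^l\Big(|\mathrm Eg_j(\eta)|+2(p\sqrt{\rho_j})^{m_j}\|g_j\|_q\Big).$$

PROOF. In the covariance matrix of $(\xi_j)$, replace the $j$th diagonal entry by $\rho_j$ for each $j$. The new matrix is diagonally dominant, hence nonnegative definite. We may therefore assume that

$$\xi_j=\sqrt{\rho_j}\,\zeta_j+\sqrt{1-\rho_j}\,Z_j,$$

where $\zeta$ is a Gaussian vector with standard marginals and the $Z_j$ are i.i.d. standard normal, independent of $\zeta$.

Given $\zeta$, the variables $g_j(\xi_j)$ are independent. By Mehler's formula their conditional means are $\bar g_j(\zeta_j)$, where

$$\bar g_j=\mathrm Eg_j(\eta)+\sum_{k\ge m_j}\rho_j^{k/2}\,\frac{\mathrm E[g_j(\eta)H_k(\eta)]}{k!}\,H_k.$$

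Hölder's inequality gives $|\mathrm E\prod g_j(\xi_j)|=|\mathrm E\prod\bar g_j(\zeta_j)|\le\prod\|\bar g_j\|_p$. By Hölder's inequality and (2.2), the $k$th term of the series has $L_p$-norm at most $(p\sqrt{\rho_j})^k\|g_j\|_q$. Since $p\sqrt{\rho_j}\le1/2$, summing over $k$ finishes the proof. □

PROPOSITION 2.1. *Let $p>2/D$, $m\ge1$ and $1/n\le\lambda\le1$. Let $g$ be orthogonal to $H_0,\dots,H_{m-1}$, and suppose that*

$$(2.3)\qquad \mathrm E|g(\eta)|^s\le K_s\lambda\qquad\text{for every real }s>1.$$

*Then, with $C$ depending only on $p$, $m$, $\gamma$ and the constants $K_s$,*

$$(2.4)\qquad \Big\|\sum_{i=1}^ng(\eta_i)\Big\|_p\le C\Big(\sqrt{n\lambda}+\lambda\,n^{1+2/p-\min(mD,1)/2}\Big).$$

PROOF. Put $\bar\gamma(k)=\sup_{j\ge k}|\gamma(j)|$. For a function $\psi$ on $\{1,\dots,n\}$, let $\langle\psi\rangle=(n^{-1}\sum_k\psi^2(k))^{1/2}$. By (1.1),

$$\langle\bar\gamma^{m/2}\rangle=\tilde O(n^{-\min(mD,1)/2}),\qquad \langle\bar\gamma^{1/2}\rangle=\tilde O(n^{-D/2}).$$

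Fix $M$ with $p\bar\gamma(M)\le(2p)^{-2}$. By Minkowski's inequality, it suffices to treat the sum over the indices $i\le n$ in one residue class modulo $M$. Its $p$th moment is a linear combination, with coefficients depending only on $p$, of the sums

$$\Sigma=\sum_{i_1<\dots<i_l}\mathrm E\prod_{j=1}^lg^{s_j}(\eta_{i_j}),\qquad s_j\ge1,\quad s_1+\dots+s_l=p.$$

Let $k_j=i_j-i_{j-1}$ for $2\le j\le l$, and let $k_1=k_{l+1}=i_1$. Lemma 2.1 applies to $\xi_j=\eta_{i_j}$, and $\rho_j\le p\max(\bar\gamma(k_j),\bar\gamma(k_{j+1}))$. Also, (2.3) gives $\|g^{s_j}\|_q\le C\lambda^{1/q}\le C\lambda n^{1/p}$. Take $m_j=m$ if $s_j=1$, and $m_j=1$ otherwise. We obtain

$$|\Sigma|\le C\sum_{k_1,\dots,k_l=1}^n\ \prod_{j=1}^l\big(\psi_j(k_j)+\psi_j(k_{j+1})\big),\qquad
\psi_j=\begin{cases}\lambda n^{1/p}\bar\gamma^{m/2},&s_j=1,\\ \lambda+\lambda n^{1/p}\bar\gamma^{1/2},&s_j\ge2.\end{cases}$$

Multiply out the product. In each of the $2^l$ terms, every summation variable occurs in at most two factors. The Cauchy–Schwarz inequality in each variable therefore gives $|\Sigma|\le C\prod_j n\langle\psi_j\rangle$.

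Let $\Lambda$ be the expression in parentheses on the right of (2.4), so that $\Lambda\ge1$. If $s_j=1$, then $n\langle\psi_j\rangle\le C\Lambda$. If $s_j\ge2$, then $n\langle\psi_j\rangle\le Cn\lambda\le C\Lambda^{s_j}$, because $1/p<D/2$. Hence $|\Sigma|\le C\Lambda^p$. □

Define

$$A_n(y)=n(\widehat E_n(y)-y),\qquad W_n(y)=A_n(y)-J(y)S_n.$$

Almost surely, both vanish at $0$ and $1$. Hölder's inequality, applied to the definition of $J$, shows that

$$(2.5)\qquad |J(y)-J(x)|\le C_s|y-x|^{1/s}\qquad\text{for every }s>1.$$

PROPOSITION 2.2. *We have $S_n=\tilde O(d_n)$ and, uniformly in $x,y\in[0,1]$,*

$$(2.6)\qquad W_n(y)-W_n(x)=\tilde O\big(d_nn^{-\nu}|y-x|+\sqrt{n|y-x|}+1\big).$$

PROOF. Let $p>2/D$, $0\le y-x\le\lambda$ and $1/n\le\lambda\le1$. Then $W_n(y)-W_n(x)=\sum_{i\le n}g_{x,y}(\eta_i)$, where

$$g_{x,y}=\mathbf 1\{x<F\circ G\le y\}-(y-x)-(J(y)-J(x))H_\tau/\tau!.$$

This function is orthogonal to $H_0,\dots,H_\tau$. By (2.5), it satisfies (2.3) with constants free of $x,y,\lambda$. Since $\min((\tau+1)D,1)/2=\tau D/2+\nu$, Proposition 2.1 yields

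$$(2.7)\qquad \|W_n(y)-W_n(x)\|_p\le C\big(\sqrt{n\lambda}+\lambda d_nn^{3/p-\nu}\big).$$

With $g=H_\tau/\tau!$ and $\lambda=1$, it also yields $\|S_n\|_p\le Cd_nn^{3/p}$.

A random variable exceeds $n^{4/p}$ times its $L_p$-norm in absolute value with probability at most $n^{-4}$. The grid $\{0,1/n,\dots,1\}$ has at most $n^2$ pairs $x<y$. As $p$ is arbitrarily large, the Borel–Cantelli lemma proves $S_n=\tilde O(d_n)$, and also (2.6) for grid points.

If $z$ lies between neighboring grid points $x<x'$, the monotonicity of $\widehat E_n$ gives

$$-1\le A_n(z)-A_n(x)\le A_n(x')-A_n(x)+1.$$

By (2.5), the oscillation of $JS_n$ on $[x,x']$ is $\tilde O(1)$. Hence $W_n(z)-W_n(x)=\tilde O(1)$, and (2.6) extends to all points. □

2.2. *The invariance principles.* Fix $I=[a,b]$ with $0\le a<b\le1$.

ASSUMPTION A. For some $\delta>0$, the function $J$ has a bounded second derivative on $(a-\delta,b+\delta)\cap(0,1)$.

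REMARK 2.1. For $I=[0,1]$ this is Assumption A of [6], with $J'$ extended to the endpoints by continuity. For $I\subset(0,1)$ it is the setting of [7]. That note also invokes bounded support of $F$ in order to bound $J''$. We assume the bound itself, since replacing $G$ by $F\circ G$ makes the support bounded without changing $J$.

THEOREM 2.1. *Under Assumption A, for every $\varepsilon>0$,*

$$\sup_{0\le t\le1}\sup_{y\in I}\big|[nt]R_n^*(y,t)-J(y)J'(y)S_{[nt]}^2\big|=O(n^{2-\tau D-\theta+\varepsilon})\quad\text{a.s.}$$

PROOF. Put

$$\Delta_n(y)=y-\widehat U_n(y),\qquad B_n=A_n-n\Delta_n,\qquad B_n^\circ=B_n-JJ'S_n^2/n,$$

so that $R_n^*(y,t)=B_{[nt]}(y)$. We abbreviate $\Delta_n(y)$ to $\Delta$.

Since $\gamma(k)\to0$, stationarity forces $|\gamma(k)|<1$ for $k\ge1$. For $i\ne j$, the law of $(\eta_i,\eta_j)$ is thus absolutely continuous with respect to that of an independent pair. So the $U_i$ are almost surely distinct, and $|\widehat E_n(\widehat U_n(y))-y|\le1/n$. This gives

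$$(2.8)\qquad n\Delta=A_n(y-\Delta)+O(1),\qquad B_n(y)=A_n(y)-A_n(y-\Delta)+O(1).$$

Proposition 2.2 with $x=0$, together with (2.1) and (2.8), shows that on $[0,1]$

$$(2.9)\qquad W_n=\tilde O(d_nn^{-\nu}),\qquad A_n=\tilde O(d_n),\qquad \Delta_n=\tilde O(h_n).$$

Let $y\in I$, and let $z$ lie between $y$ and $y-\Delta$. By Assumption A,

$$(2.10)\qquad J'(y)=\tilde O(1),\qquad J(y)-J(z)=J'(y)(y-z)+\tilde O(h_n^2).$$

Consequently,

$$(2.11)\qquad A_n(y)-A_n(z)=J'(y)S_n(y-z)+W_n(y)-W_n(z)+\tilde O(d_nh_n^2).$$

Here (2.6) gives $W_n(y)-W_n(z)=\tilde O(r_n)$, where

$$r_n=d_nh_nn^{-\nu}+\sqrt{d_n}.$$

Take $z=y-\Delta$. Then (2.8) and (2.11) give $B_n(y)=\tilde O(d_nh_n+\sqrt{d_n})$, which is $\tilde O(d_nn^{-\nu})$ by (2.1). Therefore

$$(2.12)\qquad \Delta-J(y)S_n/n=(W_n(y)-B_n(y))/n=\tilde O(h_nn^{-\nu}).$$

Substituting this into the first term on the right of (2.11), we get

$$(2.13)\qquad B_n^\circ(y)=W_n(y)-W_n(y-\Delta)+\tilde O(d_nh_nn^{-\nu})=\tilde O(r_n).$$

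By (2.1), $nr_n=\tilde O(n^{2-\tau D-\theta})$. So, almost surely, $\sup_I|kB_k^\circ|\le C(\omega)k^{2-\tau D-\theta+\varepsilon}$ for all $k\ge1$. The exponent is positive, and we take $k=[nt]\le n$. □

THEOREM 2.2. *Under Assumption A, if $\tau D<2/3$, then (1.6) holds in $D(I\times[0,1])$ with the sup-norm.*

PROOF. Now $\theta>0$, so the error in Theorem 2.1 is $o(d_n^2)$ almost surely. Apply Theorem A and the continuous mapping theorem. □

REMARK 2.2. Since the error is almost surely $o(d_n^2)$, limit laws for sup-norms and $L_p$-norms also reduce to statements about $S_n$. For example, if $\tau D<2/3$, then

$$\limsup_{n\to\infty}\frac{\sup_t\sup_{y\in I}|[nt]R_n^*(y,t)|}{d_n^2(\log\log n)^\tau}=\sup_I|JJ'|\cdot\limsup_{n\to\infty}\frac{\max_{k\le n}S_k^2}{d_n^2(\log\log n)^\tau}\quad\text{a.s.}$$

The last factor is the subject of the law of the iterated logarithm in [13].

## 3. Uniform Vervaat error process, strong and weak approximations.

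THEOREM 3.1. *Under Assumption A, for every $\varepsilon>0$,*

$$\sup_{0\le t\le1}\sup_{y\in I}\big|d_n^2[nt]Q_n(y,t)+J^2(y)J'(y)S_{[nt]}^3\big|=O(n^{3-3\tau D/2-\theta+\varepsilon})\quad\text{a.s.}$$

*If $\tau D<2/3$, then (1.7) holds in $D(I\times[0,1])$ with the sup-norm.*

PROOF. Put

$$T_n(y)=2n\int_0^yB_n(z)\,dz-A_n^2(y),\qquad T_n^\circ=T_n+J^2J'S_n^3/n,$$

so that $d_n^2Q_n(y,t)=T_{[nt]}(y)$.

The graph of $\widehat E_n$ divides the rectangle $[0,y-\Delta]\times[0,y]$ into two parts, whence $\int_0^y\widehat U_n+\int_0^{y-\Delta}\widehat E_n=y(y-\Delta)$. Since $B_n(z)=n(\widehat E_n(z)+\widehat U_n(z)-2z)$, it follows that

$$\int_0^yB_n(z)\,dz=n\int_{y-\Delta}^y(\widehat E_n(z)-y)\,dz=\int_{y-\Delta}^yA_n(z)\,dz-\frac{n\Delta^2}2.$$

Completing the square gives the known identity (cf. [3, Lemma 3.1])

$$(3.1)\qquad T_n(y)=2n\int_{y-\Delta}^y(A_n(z)-A_n(y))\,dz-B_n^2(y).$$

Insert (2.11). Its linear term contributes $-nJ'(y)S_n\Delta^2$, in which we replace $\Delta$ by means of (2.12). As $B_n^2=\tilde O(d_n^2h_n^2+d_n)$, we obtain, for $y\in I$,

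$$(3.2)\qquad T_n^\circ(y)=2n\int_{y-\Delta}^y(W_n(z)-W_n(y))\,dz+\tilde O(d_n^2h_nn^{-\nu}+d_n)=\tilde O(d_nr_n).$$

Thus $nT_n^\circ=\tilde O(d_n^3n^{-\theta})$. Taking $k=[nt]$ as before proves the first assertion. If $\theta>0$, the second follows from Theorem A. □

As pointed out in [7], Assumption A fails on $[0,1]$ for $G(x)=x$ and $G(x)=x^2$. The next proposition covers both.

PROPOSITION 3.1. *Let $w(y)=y(1-y)$. Theorems 2.1, 2.2 and 3.1 remain true for $I=[0,1]$ if, in place of Assumption A, $J$ is twice differentiable on $(0,1)$ and $wJ''$ is bounded.*

PROOF. Integration gives $J'=O(|\log w|)$ and $J=O(w|\log w|)$. So $JJ'$ and $J^2J'$ extend continuously to $[0,1]$. Apart from this, Assumption A was used only in (2.10).

By concavity, $w(y+u(z-y))\ge(1-u)w(y)$ for $0\le u\le1$. Taylor's formula with integral remainder then gives

$$|J(z)-J(y)-J'(y)(z-y)|\le C(z-y)^2/w(y),\qquad y,z\in(0,1).$$

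By (2.5) and Proposition 2.2, $A_n(z)=\tilde O(d_n\sqrt{w(z)}+1)$. Hence (2.8) gives $\Delta=\tilde O(h_n\sqrt{w(y)+|\Delta|}+1/n)$, and so

$$\Delta=\tilde O\big(h_n\sqrt{w(y)}+h_n^2\big).$$

Thus (2.10) holds uniformly on $\{w(y)\ge h_n^2\}$, where the earlier proofs apply.

If $w(y)<h_n^2$, then $\Delta=\tilde O(h_n^2)$. By (2.5) and Proposition 2.2, $A_n(y)-A_n(z)=\tilde O(r_n)$ for $z$ between $y$ and $y-\Delta$. Now (2.8) and (3.1) give $B_n(y)=\tilde O(r_n)$ and $T_n(y)=\tilde O(d_nr_n)$. Since $J(y)J'(y)=\tilde O(h_n^2)$, the same bounds hold for $B_n^\circ(y)$ and $T_n^\circ(y)$. □

REMARK 3.1. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For strictly increasing $G$ we have $\tau=1$ and $J''(\Phi(x))=1/\phi(x)$. For $G(x)=x^2$ we have $\tau=2$ and $J''(2\Phi(x)-1)=x/\phi(x)$, $x>0$. In both cases $wJ''$ is bounded, by Mills' inequality.

## 4. General Bahadur–Kiefer process, weak convergence.

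Let $\widehat Q_n$ be the sample quantile function of $X_1,\dots,X_n$. Almost surely, $\widehat Q_n=Q\circ\widehat U_n$. The general Bahadur–Kiefer process is

$$R_n(y,t)=d_n\alpha_n(y,t)-[nt]\big(Q(y)-\widehat Q_{[nt]}(y)\big)/Q'(y).$$

The derivation of its limit in [6] was withdrawn in [7], where the limit was conjectured to be half of that in (1.6).

THEOREM 4.1. *Let $\tau D<2/3$, and let Assumption A hold with $I\subset(0,1)$. Suppose that $Q$ is twice continuously differentiable, with $Q'>0$, on a neighborhood of $I$. Then, in $D(I\times[0,1])$ with the sup-norm,*

$$d_n^{-2}[nt]R_n(y,t)\xrightarrow{\mathcal D}c^2\Psi(y)Y_\tau^2(t),\qquad \Psi=JJ'+\frac{J^2Q''}{2Q'}.$$

PROOF. Taylor's formula, (2.12) and (2.13) give, almost surely and uniformly on $I$,

$$nR_n(y,1)=nB_n(y)+n^2\Delta^2\Big(\frac{Q''(y)}{2Q'(y)}+o(1)\Big)=(\Psi(y)+o(1))S_n^2+\tilde O(n^{2-\tau D-\theta}).$$

We have $R_n(y,t)=R_{[nt]}(y,1)$, and $\max_{k\le n}|S_k|/d_n$ is bounded in probability. The result follows from Theorem A. □

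REMARK 4.1. The equality $\Psi=JJ'/2$ holds on $I$ exactly when $JQ'$ is constant there. In this setting the conjecture of [7] is therefore true for $G(x)=x$ and false for $G=\Phi$.

## 5. Lower bounds, range of validity.

In this section Assumption A is in force and $J$ does not vanish identically on $I$. The latter is automatic if $I=[0,1]$. The next proof is a local version of Vervaat's argument [17] for independent observations.

THEOREM 5.1. *If $\mu<\nu$, there is $\kappa>0$ such that, for all large $n$,*

$$\mathrm P\Big\{\sup_I|B_n^\circ|\ge\kappa d_n^{1/2}\Big\}\ge\kappa,\qquad \mathrm P\Big\{\sup_I|T_n^\circ|\ge\kappa d_n^{3/2}\Big\}\ge\kappa.$$

PROOF. By (2.1), every term $\tilde O(d_nh_nn^{-\nu})$ is now almost surely $o(\sqrt{d_n})$. Apply (2.7) with $p$ so large that $3/p<\nu-\mu$. For each fixed $K>0$ and all large $n$, this gives

$$(5.1)\qquad \|W_n(z)-W_n(z')\|_4\le C\sqrt{Kd_n},\qquad |z-z'|\le Kh_n,$$

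with $C$ independent of $K$.

Fix $x\in(a,b)$ with $J(x)\ne0$, and put $y=x+Kh_n$. Writing $[g]_x^y=g(y)-g(x)$, set

$$\Omega_n=[W_n]_x^y,\qquad \Gamma_n=2nd_n^{-3/2}\int_x^yB_n^\circ(z)\,dz,\qquad \Gamma_n'=d_n^{-3/2}[T_n^\circ]_x^y.$$

We first bound $|\Gamma_n|+|\Gamma_n'|$ from below. The definitions give

$$d_n^{3/2}(\Gamma_n-\Gamma_n')=\big[2JS_nW_n+W_n^2-J^2J'S_n^3/n\big]_x^y.$$

The functions $J$ and $J^2J'$ are Lipschitz on $I$, and $\Omega_n=\tilde O(\sqrt{d_n})$ by (2.6). Using (2.9), we conclude that

$$\Gamma_n-\Gamma_n'=2J(x)\,\frac{S_n}{d_n}\,\frac{\Omega_n}{\sqrt{d_n}}+o(1)\quad\text{a.s.}$$

Since $\gamma\ge0$, the Hermite expansion shows that the variables $g_{x,y}(\eta_i)$ are nonnegatively correlated. Hence $\mathrm E\Omega_n^2\ge n\|g_{x,y}\|_2^2\ge Kd_n/2$ for large $n$. By (5.1) and the Paley–Zygmund inequality,

$$\mathrm P\{\Omega_n^2\ge Kd_n/4\}\ge1/(16C^4).$$

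A nonzero multiple Wiener–Itô integral has an absolutely continuous law [14], so the limit law of $S_n/d_n$ has no atom at zero. Thus there are $\kappa_0,\pi_0>0$, independent of $K$, such that for large $n$

$$(5.2)\qquad \mathrm P\{|\Gamma_n|+|\Gamma_n'|\ge3\kappa_0\sqrt K\}\ge3\pi_0.$$

Next we bound each term from above. There are constants $N\ge2$ and $N'$, independent of $K$, such that for large $n$, outside an event of probability at most $\pi_0$,

$$\sup_I|\Delta_n|\le(N-1)h_n,\qquad \int_{|z-v|\le Nh_n}(W_n(z)-W_n(v))^4\,dz\le (N')^4h_nd_n^2,\quad v=x,y.$$

Indeed, $N$ is supplied by (2.12) and Theorem A, and then $N'$ by (5.1) and Markov's inequality. Suppose these bounds hold. For any subinterval $I'$ of $[v-Nh_n,v+Nh_n]$ of length at most $uh_n$, Hölder's inequality gives

$$(5.3)\qquad n\int_{I'}|W_n(z)-W_n(v)|\,dz\le N'u^{3/4}d_n^{3/2}.$$

From (3.2) and (5.3),

$$(5.4)\qquad |\Gamma_n'|\le4N'N^{3/4}+o(1).$$

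For $z\in[x,y]$, (2.12) gives $\Delta_n(z)-\Delta_n(x)=\tilde O(h_nn^{-\nu})$. So, by (2.13) and (2.6),

$$B_n^\circ(z)=W_n(z)-W_n(z-\Delta_n(x))+o(\sqrt{d_n}).$$

Apply (5.3), with $v=x$, to $[x,y]$ and to its translate by $-\Delta_n(x)$. This yields

$$(5.5)\qquad |\Gamma_n|\le4N'K^{3/4}+o(1)\qquad\text{if }K\le1.$$

For a large fixed $K$, (5.2) and (5.4) show that $\mathrm P\{|\Gamma_n|\ge\kappa_0\sqrt K\}\ge\pi_0$ for large $n$. For a small fixed $K$, (5.2) and (5.5) show the same for $\Gamma_n'$. Since $|\Gamma_n|\le2Kd_n^{-1/2}\sup_I|B_n^\circ|$ and $|\Gamma_n'|\le2d_n^{-3/2}\sup_I|T_n^\circ|$, both assertions follow. □

COROLLARY 5.1. (i) *The rate (1.5) holds on $I$ if and only if $\nu p_0\le1$.*

(ii) *Suppose that $\tau D>2/3$, or that $\tau D=2/3$ and $L(n)\to0$. Then, already for $t=1$, the sup-norms over $I$ of the left-hand sides of (1.6) and (1.7) are not bounded in probability. In particular, neither process converges weakly.*

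PROOF. (i) The condition $\nu p_0\le1$ is equivalent to $\theta_0\le\mu$. If it holds, then $\theta_0\le\theta$, because $\theta_0\le\nu/2$, and Theorem 2.1 gives (1.5). Otherwise $\mu<\theta_0<\nu$. Since $n\sqrt{d_n}=n^{2-\tau D-\mu}L^{\tau/4}(n)$, Theorem 5.1 then contradicts (1.5).

(ii) Here $\mu\le0<\nu$, and $nd_n^{-3/2}=n^{-\mu}L^{-3\tau/4}(n)\to\infty$. By Theorem 5.1, neither $nd_n^{-2}\sup_I|B_n^\circ|$ nor $nd_n^{-3}\sup_I|T_n^\circ|$ is bounded in probability. As $S_n/d_n$ is bounded in probability, the assertion follows. □

REMARK 5.1. Here is an explicit counterexample under the hypotheses of [6]. Let $G(x)=x-[x]$. Then $F$ has the smooth positive density $f(x)=\sum_{k\in\mathbb Z}\phi(x+k)$ on $[0,1]$, and direct integration gives $J_1(y)=f(0)-f(Q(y))$. The density is not constant, since its first Fourier coefficient is $e^{-2\pi^2}$. Hence $\tau=1$, and Assumption A holds on $[0,1]$.

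By Pólya's convexity criterion, both $(1+k)^{-3/4}$ and $(1+k)^{-2/3}/\log(e+k)$ are covariance functions. With either of them, (1.5)–(1.7) all fail. In the setting of [7], one may instead take $G(x)=x$ and any $I\subset(0,1)$.

The discrepancy with [6] arises in the Borel–Cantelli step of Proposition 2.1 there. The exponent of the threshold $\zeta_l$ carries a divisor $p+\varepsilon$, which is missing from the bound deduced from it.
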